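\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tm}{\tau_-}
\newcommand{\tP}{\tau_{\rm P}}
\newcommand{\one}{\mathbf 1}

\title{Critical curves for Nakao's problem and weakly coupled wave systems with variable damping in three space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two weakly coupled semilinear wave equations in three space dimensions, each with its own damping $\mu_j\la x\ra^{-\alpha_j}t^{-\beta_j}$. Each damping may be effective, of the scale-critical form $\mu_j\la x\ra^{-1}$, or absent. We give an explicit necessary and sufficient condition for small-data global existence, valid for all powers $p,q>1$ and including every critical case. The Fujita-type curve, the Strauss-type curve and the curve found by Georgiev and Kita for Nakao's problem are special cases. When the two components spread at different rates, the threshold need not be monotone in the damping, and whole arcs of the critical curve can belong to the existence range. The main tool is a maximum principle for the wave equation with variable damping. In particular, the retarded fundamental solution is nonnegative whenever the damping is a superharmonic function of $x$.
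\end{abstract}

\section{Introduction}

\subsection{Nakao's problem and related topics}

Let $p,q>1$ and $t_0\ge1$. We study the Cauchy problem
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
&\partial_t^2u-\Delta u+b_1(t,x)\partial_tu=|v|^p,&&t>t_0,\ x\in\R^3,\\
&\partial_t^2v-\Delta v+b_2(t,x)\partial_tv=|u|^q,&&t>t_0,\ x\in\R^3,\\
&(u,\partial_tu,v,\partial_tv)(t_0)=(u_0,u_1,v_0,v_1),
\end{aligned}
\right.
\end{equation}
where
\[
b_j(t,x)=\mu_j\la x\ra^{-\alpha_j}t^{-\beta_j},\qquad \la x\ra=(1+|x|^2)^{1/2}.
\]
The \emph{critical curve} is the boundary of the set of pairs $(p,q)$ for which all small solutions are global. Put
\begin{equation}\label{eq:lambda12}
\lambda_1:=\frac{2(p+1)}{pq-1},\qquad\lambda_2:=\frac{2(q+1)}{pq-1},
\qquad\text{so that}\quad p\lambda_2=\lambda_1+2,\quad q\lambda_1=\lambda_2+2.
\end{equation}

Three cases with constant coefficients are understood.
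\begin{itemize}
\item If $b_1=b_2=1$, global existence holds exactly when $\max\{\lambda_1,\lambda_2\}<3$, by Sun and Wang \cite{SunWang}. This is the Fujita-type condition of Escobedo and Herrero \cite{EH} for heat equations.
\item If $b_1=b_2=0$, the condition is of Strauss type: $\lambda_1<1+1/q$ and $\lambda_2<1+1/p$. See Del Santo, Georgiev and Mitidieri \cite{DGM} and Kubo and Ohta \cite{KO}.
\item The case $b_1=1$, $b_2=0$ is Nakao's problem. After partial results in \cite{Wakasugi,CR,Chen,GK1}, Georgiev and Kita \cite{GK2} showed that the condition is $\lambda_1<\min\{p,3\}$. Phan \cite{Phan} then solved the two-dimensional problem.
\end{itemize}
In all three cases small solutions can blow up on the critical curve.

Behind Nakao's problem lies the question of how the threshold moves from the Fujita type to the Strauss type as dissipation is removed. For a single equation with effective damping depending only on $x$ or only on $t$, the critical exponent was found by Ikehata, Todorova and Yordanov \cite{ITY} and by Lin, Nishihara and Zhai \cite{LNZ}. For damping of size $\mu/|x|$, Ikeda and Sobajima \cite{IS} proved blow-up up to a shifted Strauss exponent. Adamson, Metcalfe and Wang \cite{AMW} proved global existence above that exponent for small $\mu$ in three dimensions.

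For systems, Nishihara and Wakasugi \cite{NW} treated a common effective damping depending only on $x$ or only on $t$, and left the space-time dependent case open. For two different effective dampings, sufficient conditions for global existence are known; see Mohammed Djaouti \cite{MD}. Other systems with unequal linear parts are studied in \cite{CP,DDR,LP}. We know of no published determination of the critical curve of Nakao's problem for a nonconstant effective damping.

\subsection{Main results}

We allow each damping $b=\mu\la x\ra^{-\alpha}t^{-\beta}$ to be of one of two types:
\begin{align*}
&\text{(E)}\quad \mu>0,\quad 0\le\alpha<1,\quad -1<\beta<1-\alpha&&\text{(effective)},\\
&\text{(S)}\quad \mu\ge0,\quad \alpha=1,\quad\beta=0&&\text{(scale-critical or absent)}.
\end{align*}
We write $r=|x|$, $B_R=\{r\le R\}$, $P=\partial_t^2-\Delta+b\partial_t$, and
\[
a:=\la x\ra^{-\alpha},\quad\gamma:=2-\alpha,\quad d:=3-\alpha,\quad\kappa:=\frac{1+\beta}{\gamma},\quad\delta:=\frac{1-\alpha-\beta}2 .
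\]
Solutions of $Pw=0$ spread over the region $r\lesssim t^\kappa$. Here $\kappa<1$ for type (E) and $\kappa=1$ for type (S). An index $j$ on any of these symbols refers to $b_j$.

The following local result is standard. Its proof is recalled in Appendix~\ref{app}.

\begin{proposition}\label{prop:local}
For $(u_0,u_1),(v_0,v_1)\in H^2\times H^1$, problem \eqref{eq:system} has a unique maximal solution with $u,v\in\bigcap_{j=0}^2C^j([t_0,T_m);H^{2-j})$. If $T_m<\infty$, then $\|u(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}$ is unbounded as $t\uparrow T_m$.
\end{proposition}

Our first theorem replaces the explicit kernels used for constant damping. For classical hyperbolic maximum principles, see \cite[Chapter~4]{PW}.

\begin{theorem}\label{thm:max}
Let $w$ be a distribution which vanishes before some time and satisfies $Pw\ge0$. Then $w\ge0$ in each of the following cases.
\begin{itemize}
\item[(i)] $b=b(x)\ge0$ is any smooth function on $\R^3$ with $\Delta b\le0$, and $t$ ranges over $\R$. This includes $\mu\la x\ra^{-\alpha}$ for all $\mu\ge0$ and $0\le\alpha\le1$.
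\item[(ii)] $b$ is of type {\rm(E)} and $Pw$ is supported in $\Omega:=\{t>t_*,\ r<2t\}$, where $t_*\ge1$ depends only on $b$.
\end{itemize}
\end{theorem}

We now describe the threshold. Exchanging the two equations if necessary, we assume
\[
\theta:=\kappa_1/\kappa_2\le1 .
\]
If $b_j$ is of type (E), set $\sigma_j:=d_j$. If it is of type (S), set
\[
\sigma_1:=\min\Big\{2,\ 1+\frac{\mu_1}2+\frac1q\Big\},\qquad
\sigma_2:=\min\Big\{2,\ 1+\frac{\mu_2}2+\frac1p\Big\},
\]
respectively. Define
\begin{gather*}
h_1:=p(\sigma_2-1)-\theta\gamma_1,\qquad h_0:=\min\{3-p,\ h_1\},\\
\lambda(h):=p-\alpha_1+h,\qquad
Q(h):=\frac{3p+\gamma_1+\max\{h,h/\theta\}}{p\,\lambda(h)}\quad(\lambda(h)>0).
\end{gather*}
We have $\lambda(h_0)>0$ because $p\sigma_2\ge p+1>2$. We call $p$ \emph{resonant} if $b_2$ is of type (S) and $p(2-\mu_2)=2$. We say that \emph{condition} (G) holds if one of the following is true:
\begin{itemize}
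\item[(G0)] $\theta=1$, $\lambda_1<\sigma_1$ and $\lambda_2<\sigma_2$;
\item[(G1)] $\theta<1$ and $q>Q(h_0)$;
\item[(G2)] $\theta<1$, $h_0>0$ and $q\ge Q(0)$;
\item[(G3)] $\theta<1$, $h_1<\min\{0,3-p\}$, $q=Q(h_1)$, and $p$ is not resonant.
\end{itemize}

\begin{theorem}\label{thm:global}
Assume {\rm(G)}. For all $t_0,r_0\ge1$ there is $\varepsilon_0>0$ such that $T_m=\infty$ whenever the data are supported in $B_{r_0}$ and
\[
\mathcal N_0:=\|(u_0,v_0)\|_{H^2}+\|(u_1,v_1)\|_{H^1}\le\varepsilon_0 .
\]
\end{theorem}

\begin{theorem}\label{thm:blowup}
Assume that {\rm(G)} fails. There is $t_*\ge1$, depending only on $b_1$ and $b_2$, with the following property. Let $t_0>t_*$ and $u_0=v_0=0$. Let $u_1,v_1\in C_c^\infty(\R^3)$ be nonnegative, supported in $B_{t_0}$, and not both zero. Then $T_m<\infty$. If $\beta_1=\beta_2=0$, the restrictions on $t_0$ and on the size of the support are unnecessary.
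\end{theorem}

\begin{corollary}\label{cor:iff}
Fix any $t_0\ge1$. The conclusion of Theorem~\ref{thm:global} holds for all $r_0$ if and only if {\rm(G)} holds.
\end{corollary}

For $b_2=0$ we have $\sigma_2=1+1/p$, $\theta=\kappa_1$ and $h_1=-\beta_1$, and no $p>1$ is resonant. This gives the solution of Nakao's problem with variable damping.

\begin{corollary}\label{cor:nakao}
Let $b_1=\mu\la x\ra^{-\alpha}t^{-\beta}$ and $b_2=0$.
\begin{itemize}
\item[(i)] If $b_1$ is of type {\rm(E)}, and $\beta\ge0$ or $p\ge3$, the critical curve is
\[
\frac{2(p+1)}{pq-1}=\min\{p-\alpha-\beta,\ 3-\alpha\}.
\]
Small-data global existence holds at a point of this curve exactly when $\beta>0$ and $p<3+\beta$.
\item[(ii)] If $b_1$ is of type {\rm(E)}, $\beta<0$ and $p<3$, small-data global existence holds exactly when
\[
q\ge\frac{3p+2-\alpha}{p(p-\alpha)}\qquad\text{or}\qquad q>Q(\min\{3-p,-\beta\}).
\]
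\item[(iii)] If $b_1=\mu\la x\ra^{-1}$, it holds exactly when $\lambda_1<\min\{p-1,\ 2,\ 1+\mu/2+1/q\}$.
\end{itemize}
\end{corollary}

\begin{remark}
Condition (G0) contains the Fujita-type and Strauss-type conditions above. Corollary~\ref{cor:nakao}(i) with $\alpha=\beta=0$ is the curve of \cite{GK2}. Start from $b_1=b_2=2$ and remove $b_2$, first by raising $\alpha_2$ from $0$ to $1$ and then by lowering $\mu_2$ to $0$. Then remove $b_1$ in the same way. Along this path the critical curve passes from the Fujita-type curve through that of \cite{GK2} to the Strauss-type curve. Condition (G0) also answers, for type (E) in three dimensions, the space-time dependent question of \cite{NW}.
\end{remark}

\begin{remark}
Stronger damping need not help. Take $b_1=t^{-\beta}$, $b_2=0$ and $1<p<3$. The critical value of $q$ is $(3p+2)/p^2$ at $\beta=0$. It is strictly smaller for $-\frac{p+2}{3p+2}<\beta<0$, and it equals $(3p+2)/p^2$ again for $-1<\beta\le-\frac{p+2}{3p+2}$.

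The curve of \cite{GK2} also occurs without any undamped component. It is the critical curve for $b_j=t^{-\beta_j}$, $|\beta_j|<1$, whenever $5(1+\beta_1)\le1+\beta_2$.
\end{remark}

The parameter $h$ describes a decay rate $u\approx(r+t^{\kappa_1})^{-\lambda(h)}$. The free evolution of $u$ forces $h\le3-p$, and that of $v$ forces $h\le h_1$. The size of $u$ at the length scale $R$ acts back on $u$, through $v$, at all scales between $R$ and $R^{1/\theta}$. The inequality $q\ge Q(h)$ says that this feedback preserves the rate $\lambda(h)$. The two entries of the maximum in $Q$ correspond to the two extreme scales.

Our results are limited to three dimensions, compactly supported data, and dampings of types (E) and (S). Section~2 proves Theorems~\ref{thm:max} and~\ref{thm:global}. Section~3 proves Theorem~\ref{thm:blowup}. The appendix contains the local theory and the proof of Corollary~\ref{cor:iff}.

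\section{Global existence}

Let $E$ be the retarded solution operator of $P$. Thus, for $F$ vanishing before some time, $E[F]$ is the unique distribution with the same property such that $PE[F]=F$.

\subsection{A maximum principle}

We use Sobolev's extension \cite{Sobolev} of Kirchhoff's formula. The point is the sign of its remainder. Fix $(t,x)$, write $y=x+\rho\omega$ with $\omega\in\mathbb S^2$, and let $\widetilde F(y):=F(t-\rho,y)$. With $\Box=\partial_t^2-\Delta$, put
\begin{equation}\label{eq:k}
\phi(y):=\frac12\int_0^\rho\widetilde b\dd s,\qquad
k(y):=|\nabla\phi|^2+\widetilde{b_t}-\frac1{\rho^2}\int_0^\rho s\,\widetilde{b_t}\dd s+\frac1{2\rho^2}\int_0^\rho s^2\,\widetilde{\Box b}\dd s,
\end{equation}
where the integrands are evaluated at $x+s\omega$. The function $k$ is locally bounded. Define
\[
K[F](t,x):=\int\frac{e^{-\phi}}{4\pi\rho}\widetilde F\dd y,\qquad
K'[F](t,x):=\int\frac{e^{-\phi}}{4\pi\rho}\,k\widetilde F\dd y .
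\]

\begin{lemma}\label{lem:KS}
If $F\in L^2_{\rm loc}$ vanishes before some time and $w=E[F]$, then $w=K[F]+K'[w]$.
\end{lemma}

\begin{proof}
The operators $K$ and $K'$ are locally dominated by a multiple of the free retarded operator. Hence they are continuous on $L^2_{\rm loc}$, as is $E$, and we may take $F$ smooth. The chain rule gives
\begin{equation}\label{eq:cone}
\widetilde{\Box w}=-\Delta\widetilde w-\frac2\rho\partial_\rho(\rho\,\widetilde{w_t}).
\end{equation}
Since $2\partial_\rho\phi=\widetilde b$, it follows that
\[
\widetilde F=-\Delta\widetilde w-\frac{2e^\phi}{\rho}\partial_\rho(\rho e^{-\phi}\widetilde{w_t}).
\]
Multiply by $e^{-\phi}/(4\pi\rho)$ and integrate in $y$. The last term integrates to zero along each ray. Green's formula then gives the assertion, with $k$ replaced by
\[
\rho e^\phi\Delta(e^{-\phi}/\rho)=|\nabla\phi|^2-\phi_{\rho\rho}-\rho^{-2}\Delta_\omega\phi
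=|\nabla\phi|^2-\frac1{2\rho^2}\int_0^\rho s^2\Delta\widetilde b\dd s .
\]
Applying \eqref{eq:cone} to $b$ and integrating by parts shows that this equals $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
For $0\le\alpha\le1$,
\[
\Delta\la x\ra^{-\alpha}=-\alpha\la x\ra^{-\alpha-2}\big(3-(\alpha+2)r^2\la x\ra^{-2}\big)\le0 .
\]
In case (i), we have $b_t=0$ and $\Box b\ge0$. Therefore
\begin{equation}\label{eq:kpos}
k\ge(\partial_\rho\phi)^2=b(y)^2/4 .
\end{equation}

In case (ii), we use the inequality
\[
\int_0^\ell\la y-s\omega\ra^{-\alpha}\dd s\le C\ell\la y\ra^{-\alpha}\qquad(\ell>0,\ \alpha<1).
\]
It is clear for $\ell\le\la y\ra/2$. For larger $\ell$, the integral is at most $C\ell^{1-\alpha}$. Consequently,
\[
\int_0^\rho g(s)\la y-s\omega\ra^{-\alpha}\dd s\le C\la y\ra^{-\alpha}\int_0^\rho g(s)\dd s
\]
for every nonincreasing $g\ge0$. Put $t'=t-\rho$, and take $g=(t'+s)^{-1-\beta}$ and $g=(t'+s)^{-2-\beta}$. Since $\beta>-1$, all terms of \eqref{eq:k} containing $b_t$ or $b_{tt}$ are $O(b(t',y)/t')$. The term containing $-\Delta b$ is nonnegative. Hence
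\[
k\ge b(t',y)\big(b(t',y)/4-C/t'\big).
\]
On $\Omega$ we have $tb\gtrsim t^{2\delta}$. So, for large $t_*$, $k\ge0$ whenever $(t',y)\in\Omega$. By finite propagation speed, $E[F]$ is supported in $\Omega$ if $F$ is.

In both cases we obtain the following implication, for locally bounded $w$ vanishing before some time (and supported in $\Omega$ in case (ii)):
\begin{equation}\label{eq:volterra}
w\ge K'[w]\quad\Longrightarrow\quad w\ge0 .
\end{equation}
Indeed, the negative part satisfies $w_-\le K'[w_-]$, and Gronwall's inequality in any backward cone gives $w_-=0$. By Lemma~\ref{lem:KS}, $E[F]\ge0$ for smooth $F\ge0$. The general case follows by localization and mollification, since $E$ is continuous on distributions.
\end{proof}

\subsection{Weighted estimates for the linear equation}

Fix $t_0$ and $r_0$. Constants in the rest of Section~2 may depend on them. Set
\[
\tm:=t-r+r_0+1,\qquad\tP:=r+t^\kappa,\qquad\Gamma:=\{t\ge1,\ \tm\ge1\}.
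\]
The solution in Theorem~\ref{thm:global} is supported in $\{\tm\ge2\}$. For $R\ge1$, define on $\Gamma$
\[
G_R:=\Big(\frac R{R+\tP}\Big)^{d}\Big(\frac{R+t}{R+\tm}\Big)^{\iota},\qquad
\iota:=\begin{cases}0&\text{for type (E)},\\(1-\mu/2)_+&\text{for type (S)}.\end{cases}
\]
In both cases $G_R\lesssim R/(R+\tP)$ and $G_R\lesssim R^3G_1$.

The next proposition extends to variable damping the combination of a parabolic weight and a light-cone weight introduced in \cite{GK1}. The Gaussian in its proof is modelled on the weights of \cite{TY,SW}. The function used for type (S) is modelled on the self-similar solutions of \cite{IS}.

\begin{proposition}\label{prop:duhamel}
There is $t_1\ge t_0$ such that the following holds for each fixed $C_0\ge1$, uniformly in $R\ge1$. Let $f\ge0$ be bounded and integrable on $[1,\infty)$. If $F$ is supported in $\Gamma\cap\{t\ge t_1,\ \tP\le C_0R\}$ and $|F|\le at^{-\beta}f(\tm)$, then
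\[
|E[F]|\lesssim\|f\|_{L^1}G_R .
\]
\end{proposition}

\begin{proof}
Let $g(\xi)=\int_1^\xi f$ for $\xi\ge1$, and $g(\xi)=0$ for $\xi<1$. Since $\Box g(\tm)=2g'(\tm)/r$, every smooth $H$ satisfies
\begin{equation}\label{eq:product}
P(g(\tm)H)=g\,PH+g'\,\mathcal TH,\qquad\mathcal TH:=(b+2/r)H+2(H_t+H_r),
\end{equation}
in the sense of distributions. We construct $H$ so that both terms are nonnegative.

\smallskip\noindent\emph{Type {\rm(E)}.}
Put $s(t)=t^{1+\beta}/(\mu(1+\beta))$, $\Phi=\la x\ra^\gamma/\gamma^2$ and $m=d/\gamma$. Then
\[
bs'=a,\qquad\Delta\Phi\ge ma,\qquad|\nabla\Phi|^2\le a\Phi .
\]
Define
\[
S(t):=R^\gamma+s(t)+\int_1^t\xi^{-\delta}s'(\xi)\dd\xi,\qquad
H:=R^dS^{-m}\exp\Big(-\frac\Phi S-\frac{(m+1)(1+\beta)}\delta t^{-\delta}\Big).
\]
We have $S\simeq(R+t^\kappa)^\gamma$. Hence $H\lesssim G_R$, and $H\gtrsim1$ where $\tP\le C_0R$. Moreover,
\begin{gather*}
\frac{bH_t}H=a(1+t^{-\delta})\Big(\frac\Phi{S^2}-\frac mS\Big)+\frac{(m+1)at^{-\delta}}s,\qquad
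-\frac{\Delta H}H\ge a\Big(\frac mS-\frac\Phi{S^2}\Big),\\
\frac{H_{tt}}H\ge\partial_t^2\log H\ge-\frac C{t^2}\Big(1+\frac{s\Phi}{S^2}\Big).
\end{gather*}
The last bound uses $S\ge s$, $S'\lesssim s/t$ and $|S''|\lesssim s/t^2$. Since $a/s=(1+\beta)b/t$, adding these relations gives
\[
\frac{PH}H\ge\frac1{t^2}\Big(1+\frac{s\Phi}{S^2}\Big)\big((1+\beta)t^{1-\delta}b-C\big).
\]
With $z=|\nabla H|/(bH)=|\nabla\Phi|/(bS)$, we also have $H_t/H\ge bz^2-C/t$. Thus
\[
\mathcal TH/H\ge b(1-2z+2z^2)-C/t\ge b/2-C/t .
\]
On $\Gamma$ we have $tb\gtrsim t^{2\delta}$. So we may choose $t_1$, independently of $R$, such that $\Gamma\cap\{t\ge t_1/2\}\subset\Omega$, and $PH\ge0$ and $\mathcal TH\ge bH/4$ on this set.

Let $w=g(\tm)H$ and $\chi(t)=(1-t_1/(2t))_+$. Then $\chi''\ge-2\chi'/t$ as measures, and $w_t\ge-Cw/t$. For large $t_1$,
\[
P(\chi w)\ge\chi Pw+\chi'(b-C/t)w\ge\tfrac14\chi f(\tm)bH\gtrsim|F| .
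\]
Theorem~\ref{thm:max} gives $|E[F]|\lesssim\chi w\lesssim\|f\|_{L^1}G_R$.

\smallskip\noindent\emph{Type {\rm(S)}.}
Now $b$ is independent of $t$, and we work on the whole cone $\{\tm\ge1\}\subset\R^{1+3}$. Let $N$ be large, and put $z=\la x\ra$, $\nu=1+\mu/2$ and $\xi_\pm=t+NR\pm z$. Then $\xi_-\ge N-r_0-1$. Define
\[
H:=R^2\xi_+^{-\nu}J(\xi_-),\qquad J(\xi):=\xi^{\nu-2}(1-\xi^{-1/2}).
\]
On $\Gamma$ we have $\xi_+\simeq R+t$ and $\xi_-\simeq R+\tm$, so $H\lesssim G_R$. Regard $H$ as a function of $(t,z)$. Since $|\nabla z|^2=1-z^{-2}$ and $\Delta z=2/z+z^{-3}$,
\begin{align*}
PH&=\Big(H_{tt}-H_{zz}+\frac{\mu H_t-2H_z}z\Big)+\frac{H_{zz}}{z^2}-\frac{H_z}{z^3}\\
&=\frac{2\nu R^2}{z\xi_+^{\nu+1}}\big(\xi_-J'(\xi_-)-(\nu-2)J(\xi_-)\big)+\frac{H_{zz}}{z^2}-\frac{H_z}{z^3}.
\end{align*}
Here $\xi J'-(\nu-2)J=\frac12\xi^{\nu-5/2}$. We also have
\[
\xi_+\le3z\xi_-,\qquad|H_{zz}|\le\frac{CH}{\xi_-^2},\qquad
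\frac{H_z}H\le-\frac\nu{\xi_+}+\frac{2-\nu}{\xi_-}\le\frac{2z}{\xi_+\xi_-}.
\]
Therefore $PH\ge z^{-2}H\big(\frac13\xi_-^{-3/2}-C\xi_-^{-2}\big)\ge0$ for large $N$.

Next, $b+2/r\ge2\nu/z$ and $H_t+H_z=-2\nu H/\xi_+$. Also $H_r=(r/z)H_z$ with $0\le1-r/z\le z^{-2}$. Hence
\[
\frac{\mathcal TH}H\ge\frac{2\nu\xi_-}{z\xi_+}-\frac4{z\xi_+\xi_-}\ge\frac{\xi_-}{z\xi_+}.
\]
On the support of $F$ we have $\xi_\pm\simeq R$ and $H\simeq1$, so $\mathcal TH\gtrsim a$ there. We conclude by \eqref{eq:product} and Theorem~\ref{thm:max}(i).
\end{proof}

Unless otherwise stated, sums over $R$ or $L$ run over $1,2,4,\dots$. On the shell $\Gamma\cap\{R\le\tP<2R\}$ we have $t\simeq\tm+R\lesssim R^{1/\kappa}$. Define
\[
[F]_R:=R^\alpha\int_1^\infty(\xi+R)^\beta\sup\big\{|F(t,x)|:\ t\ge1,\ \tm=\xi,\ R\le\tP<2R\big\}\dd\xi ,
\]
where the supremum of the empty set is $0$. For bounded $F$ supported in $\Gamma\cap\{t\ge t_1\}$, Proposition~\ref{prop:duhamel} gives
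\begin{equation}\label{eq:dyadic}
|E[F]|\lesssim\sum_R[F]_RG_R .
\end{equation}
Direct integration also gives
\begin{equation}\label{eq:flat}
[(t/\tm)^\eta]_R\lesssim R^2\qquad\text{if $\eta=0$, or if $0\le\eta<1$ and $b$ is of type (S).}
\end{equation}

The next lemma handles the initial data.

\begin{lemma}\label{lem:data}
Fix $t_2\ge t_1+1$. If $F$ is supported in $\{t_2\le t\le t_2+1,\ \tm\ge2\}$, then $|E[F]|\lesssim\|F\|_{L^\infty_tH^1_x}G_1$.
\end{lemma}

\begin{proof}
Let the norm be $1$. Consider a point $(t,x)$ whose backward light cone meets $\operatorname{supp}F$; at all other points $K[F]=0$. Then $2\le\tm\le C$. Put
\[
F_0=t^{-5}\one_{\{t\ge t_1,\ 1\le\tm\le C+1\}}.
\]
We claim that $|K[F]|\lesssim K[F_0]$.

The integral of $|f|$ over any sphere is at most $\|\nabla f\|_{L^1}$. Applying this to $F$ and to $F^2$ gives $\int|\widetilde F|\rho^{-1}\dd y\lesssim1/t$.

For type (E), we have $\phi\ge ct^{2\delta}-C$ on $\operatorname{supp}\widetilde F$. On the other hand, the region $\rho\le1/(2t)$ gives $K[F_0]\gtrsim t^{-7}$. For type (S), we have $\phi=\frac\mu2\log t+O(1)$ whenever $(t-\rho,y)$ lies in a fixed compact set. Thus $|K[F]|\lesssim t^{-1-\mu/2}$. A ball of radius $1/2$ about a point of $\operatorname{supp}\widetilde F$ gives $K[F_0]\gtrsim t^{-1-\mu/2}$. This proves the claim.

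By Lemma~\ref{lem:KS} and \eqref{eq:volterra}, applied to $CE[F_0]\pm E[F]$, we obtain $|E[F]|\lesssim E[F_0]$. Finally, \eqref{eq:dyadic} gives $E[F_0]\lesssim\sum_RR^{-4}G_R\lesssim G_1$.
\end{proof}

A source concentrated well inside the region $r\le t^\kappa$ produces a Newtonian field and a tail.

\begin{lemma}\label{lem:newton}
Let $T\ge2t_1$, $L=T^\kappa$ and $0<R\le L/4$. Put $\mathcal C=[T/2,4T]\times B_{L/2}$. Then
\[
E[\one_{[T,2T]\times B_R}]\lesssim\frac{R^3}{R+r}\one_{\mathcal C}+\frac{R^3}LG_L .
\]
\end{lemma}

\begin{proof}
Put $z=L/(R+r)$. On $\mathcal C$ we have $z\ge1$ and
\[
-\Delta z=\frac{2LR}{r(R+r)^3},\qquad-\Delta z^{1/2}\ge\frac{z^{3/2}}{4rL},\qquad
\frac1{T^2}+\frac1{L^2}+\frac bT\lesssim aL^{-\gamma}\le\frac1{rL}.
\]
Let $\zeta=\zeta_1(t/T)\zeta_2(x/L)$ be a cutoff supported in $\mathcal C$ and equal to $1$ on $[T,2T]\times B_{L/4}$. Set $w=\zeta^6(z+z^{1/2})$. Since $|\nabla z|\lesssim1/L$ where $\nabla_x\zeta\ne0$,
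\[
Pw\ge\frac L{4R^3}\one_{[T,2T]\times B_R}+aL^{-\gamma}\Big(\frac14\zeta^6z^{3/2}-C\zeta^4z-C\Big)\one_{\mathcal C}.
\]
The last bracket is bounded below, because $\zeta^4z=(\zeta^6z^{3/2})^{2/3}$. On $\mathcal C$ we have $aL^{-\gamma}\simeq at^{-\beta}/T$ and $\tm\lesssim T$. So Proposition~\ref{prop:duhamel} gives $E[aL^{-\gamma}\one_{\mathcal C}]\lesssim G_L$. The assertion now follows from Theorem~\ref{thm:max}.
\end{proof}

\subsection{Existence of global solutions}

We write $\tau_j=r+t^{\kappa_j}$, and $E_j$, $G^{(j)}_R$, $[\,\cdot\,]^{(j)}_R$ for the objects attached to $b_j$. Note that $\tau_1\le\tau_2$. Take $t_1$ suitable for both dampings, fix a large $t_2\ge2t_1$, and let $\Gamma'=\Gamma\cap\{t\ge t_2\}$.

\begin{lemma}\label{lem:weights}
Assume {\rm(G)}. There are bounded functions $\mathcal U\gtrsim G_1^{(1)}$ and $\mathcal V\gtrsim G_1^{(2)}$ on $\Gamma$, with $\mathcal U$ continuous, such that
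\[
E_2[\mathcal U^q\one_{\Gamma'}]\lesssim\mathcal V,\qquad E_1[\mathcal V^p\one_{\Gamma'}]\lesssim\mathcal U .
\]
\end{lemma}

\begin{proof}
\emph{The case $\theta=1$.} Here $\tau_1=\tau_2$, and the dampings are of the same type. Put
\[
\mathcal U=\sum_RR^{-\lambda_1}G_R^{(1)},\qquad\mathcal V=\sum_RR^{-\lambda_2}G_R^{(2)}.
\]
Since $\lambda_2<\sigma_2$, there is $\eta\in[0,\iota_2]$ with $\eta<1/p$ and $\lambda_2<d_2-\iota_2+\eta$. We have
\[
G_R^{(2)}\lesssim\Big(\frac R{R+\tau_2}\Big)^{d_2-\iota_2+\eta}\Big(\frac t\tm\Big)^\eta,
\]
and hence $\mathcal V\lesssim\tau_2^{-\lambda_2}(t/\tm)^\eta$. By \eqref{eq:flat} and \eqref{eq:lambda12}, $[\mathcal V^p]^{(1)}_R\lesssim R^{2-p\lambda_2}=R^{-\lambda_1}$. Now \eqref{eq:dyadic} gives the second assertion. The first is symmetric.

\smallskip\noindent\emph{The case $\theta<1$.} Here $b_1$ is of type (E). Define
\begin{equation}\label{eq:D}
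D(h):=pq\lambda(h)-3p-\gamma_1=h+(pq-1)(\lambda(h)-\lambda_1).
\end{equation}
Then
\begin{equation}\label{eq:QD}
q\ge Q(h)\iff D(h)\ge\max\{h,h/\theta\}.
\end{equation}
Choose $h$ and $N$ as follows.
\begin{itemize}
\item Under (G1), take $N=0$ and $h<h_0$ close to $h_0$, with $h\ne0$ and $q\lambda(h)\ne3$.
\item Under (G2), take $h=0$ and $N=1/(pq-1)$.
\item Under (G3), take $h=h_1$ and $N=0$.
\end{itemize}
In each case $q\ge Q(h)$, and $\lambda:=\lambda(h)$ satisfies $\lambda_1\le\lambda<d_1$. In particular $q\lambda>2$. In the last two cases $p(q\lambda-3)\ge h+\gamma_1>0$. Put
\[
U(s):=s^{-\lambda}(1+\log s)^{-N},\qquad\mathcal U:=U(\tau_1).
\]

\emph{Step 1: the estimate for $E_2$.} In the region $r>t^{\kappa_2}/8$ we have $\tau_1\simeq\tau_2$. By \eqref{eq:dyadic} and \eqref{eq:flat}, this region contributes at most $C\sum_LL^2U(L)^qG_L^{(2)}$.

In the remaining region, decompose the time axis into intervals $[T,2T]$ with $T=2^it_2$, and put $L=T^{\kappa_2}$. We may assume $L^\theta\le L/4$, since $t_2$ is large. On the piece corresponding to $T$,
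\[
\mathcal U^q\lesssim\sum_RU(R)^q\one_{[T,2T]\times B_R},
\]
where $R$ runs over the numbers $L/4,L/8,\dots$ that are at least $L^\theta$. We apply Lemma~\ref{lem:newton} and sum the geometric series in $R$. Note that $\tau_1\simeq r+L^\theta$, $\tau_2\simeq L$ and $r\le t^{\kappa_2}$ on $\mathcal C$, and that the cylinders $\mathcal C$ have bounded overlap.

If $q\lambda<3$, the result is $E_2[\mathcal U^q\one_{\Gamma'}]\lesssim\tau_1^{2-q\lambda}+\sum_LL^{2-q\lambda}G_L^{(2)}$. Since $G_L^{(2)}\lesssim L/(L+\tau_2)$, we may take $\mathcal V:=\tau_1^{2-q\lambda}$.

If $q\lambda>3$, the smallest $R$ dominates, and we may take
\begin{equation}\label{eq:V}
\mathcal V:=\frac{M(\tau_2)}{\tau_1}\one_{\{r\le t^{\kappa_2}\}}+\sum_L\frac{M(L)}LG_L^{(2)},\qquad M(L):=L^{3\theta}U(L^\theta)^q .
\end{equation}

\emph{Step 2: the estimate for $E_1$.} Since $0<\lambda<d_1$, we have $\sum_RU(R)G_R^{(1)}\lesssim\mathcal U$. By \eqref{eq:dyadic}, it suffices to prove
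\begin{equation}\label{eq:goal}
[\mathcal V^p]^{(1)}_R\lesssim U(R)=R^{\alpha_1-p}R^{-h}(1+\log R)^{-N}.
\end{equation}
If $q\lambda<3$, the left side is at most $CR^{2+p(2-q\lambda)}$ by \eqref{eq:flat}. This is at most $CR^{-\lambda}$, because $\lambda\ge\lambda_1$.

Let $q\lambda>3$, and set
\[
W(L):=L^{\theta\gamma_1}M(L)^p\simeq L^{-\theta D(h)}(1+\log L)^{-Npq}.
\]
In the integral defining $[\,\cdot\,]_R^{(1)}$, use the variable $\ell=(\xi+R)^{\kappa_2}$. Then
\[
(\xi+R)^{\beta_1}\dd\xi=\kappa_2^{-1}\ell^{\theta\gamma_1}\frac{\dd\ell}\ell,\qquad\tau_2\simeq R+\ell,\qquad\ell\lesssim R^{1/\theta}.
\]
On the support of the first term of \eqref{eq:V} we have $\tau_2\simeq\ell\gtrsim R$. That term therefore contributes at most $CR^{\alpha_1-p}\sum_{R\le L\le R^{1/\theta}}W(L)$.

For the second term, we claim that, if $p$ is not resonant,
\begin{equation}\label{eq:GL}
\big[(G_L^{(2)})^p\big]_R^{(1)}\lesssim R^{\alpha_1}(L+R)^{\theta\gamma_1}\Big(\frac L{L+R}\Big)^{p\sigma_2}.
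\end{equation}
If the second factor of $G_L^{(2)}$ is omitted, integration in $\ell$ gives this with $d_2\ge\sigma_2$ in place of $\sigma_2$, since $0<\theta\gamma_1<2<pd_2$. That factor is bounded unless $b_2$ is of type (S) and $L+\xi\le R$. In this situation $\theta\gamma_1=1+\beta_1$, and the additional contribution is at most a constant times
\[
R^{\alpha_1+\beta_1}\Big(\frac LR\Big)^{2p}\int_0^R\Big(\frac R{L+\xi}\Big)^{p\iota_2}\dd\xi
\lesssim R^{\alpha_1+\theta\gamma_1}\Big(\frac LR\Big)^{2p-(p\iota_2-1)_+}.
\]
The last exponent is $p\sigma_2$, which proves \eqref{eq:GL}.

If $p$ is resonant, then $p\iota_2=1$, and \eqref{eq:GL} holds with any smaller number in place of $\sigma_2$. This occurs only under (G1) or (G2), where $h<h_1$. In that case we replace $h_1$ below by a number in $(h,h_1)$.

We sum \eqref{eq:GL} by Minkowski's inequality. For $L\ge R$, the $p$th power of the $L$th summand is at most $CR^{\alpha_1-p}W(L)(R/L)^p$. These terms decay geometrically, because $\theta D(h)\ge h>-p$. Altogether,
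\[
R^{p-\alpha_1}[\mathcal V^p]_R^{(1)}\lesssim
\Big(\sum_{L\le R}\big(W(L)(L/R)^{h_1}\big)^{1/p}\Big)^p+\sum_{R\le L\le R^{1/\theta}}W(L)=:\Sigma_1+\Sigma_2 .
\]

Under (G1), \eqref{eq:QD} gives $W(L)\lesssim\min\{L^{-h},L^{-\theta h}\}$. The first bound and $h<h_1$ give $\Sigma_1\lesssim R^{-h}$. We obtain $\Sigma_2\lesssim R^{-h}$ from the first bound if $h>0$, and from the second if $h<0$.

Under (G2), $W(L)\lesssim(1+\log L)^{-N-1}$ and $h_1>0$. Thus $\Sigma_1+\Sigma_2\lesssim(1+\log R)^{-N}$.

Under (G3), $W(L)\simeq L^{-\theta h_1}$ with $h_1<0$. Since $\sum_LL^{(1-\theta)h_1/p}$ converges, $\Sigma_1+\Sigma_2\lesssim R^{-h_1}$.

This proves \eqref{eq:goal} in every case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
For small $\mathcal N_0$, the solution exists on $[t_0,t_2+1]$, and its $H^2\times H^1$ norm there is $O(\mathcal N_0)$; see Appendix~\ref{app}. Let $\chi(t)$ be a smooth cutoff equal to $0$ for $t\le t_2$ and to $1$ for $t\ge t_2+1$. Then
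\[
\chi u=E_1\big[\chi|v|^p+\chi''u+2\chi'u_t+b_1\chi'u\big],
\]
and similarly for $v$. The function $\mathcal M(T):=\sup_{t_0\le t\le T}\sup_x|u|/\mathcal U$ is continuous, and $\mathcal M(t_0)\lesssim\mathcal N_0$. Theorem~\ref{thm:max} and Lemmas~\ref{lem:data} and~\ref{lem:weights} give, for $t\le T<T_m$,
\[
|v|\le C(\mathcal N_0+\mathcal M(T)^q)\mathcal V,\qquad
\mathcal M(T)\le C\mathcal N_0+C(\mathcal N_0+\mathcal M(T)^q)^p .
\]
By continuity, $\mathcal M(T)\lesssim\mathcal N_0$ for all $T<T_m$ if $\mathcal N_0$ is small. So $u$ and $v$ remain bounded, and Proposition~\ref{prop:local} gives $T_m=\infty$.
\end{proof}

\section{Finite-time blow-up}

If $\beta_1=\beta_2=0$, a translation in time makes $t_0$ as large as we wish. So it suffices to prove the first assertion of Theorem~\ref{thm:blowup}. We take data as stated there, assume $T_m=\infty$, and derive (G). Except in Lemma~\ref{lem:test}, constants may depend on the solution.

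The solution is supported in $\{t\ge t_0,\ r\le t\}\subset\Omega$. Extended by zero, it satisfies $P_1u=|v|^p+\delta_{t_0}\otimes u_1$, where $\delta_{t_0}$ is the Dirac mass, and similarly for $v$. By Theorem~\ref{thm:max}, $u,v\ge0$, and
\begin{equation}\label{eq:positive}
u\ge E_1[v^p\one_{\mathcal S}],\qquad v\ge E_2[u^q\one_{\mathcal S}]
\end{equation}
for every measurable set $\mathcal S$. Define
\[
I(R):=\int_{t_0}^{R^{1/\kappa_1}}\!\!\int_{B_R}t^{\beta_1}v^p\dd x\dd t,\qquad A(R):=R^{-d_1}I(R).
\]
Since the data are nontrivial, $v\not\equiv0$. Hence $I(R)\gtrsim1$ for $R\ge R_0$, where $R_0$ is large.

\subsection{Integral bounds from test functions}

We begin with a crude upper bound, obtained by the usual test function argument; compare \cite{Wakasugi,GK2}.

\begin{lemma}\label{lem:poly}
There is $C>0$ such that $I(R)\le CR^C$ for $R\ge R_0$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a translate of a fixed cutoff, supported in the unit ball about a point $(t',x')$ with $t'\ge t_0+1$. Put $\Psi=\zeta^n$, where $n\ge2\max\{p/(p-1),q/(q-1)\}$. The formal adjoints satisfy $|P_j^*\Psi|\lesssim t'\Psi^{1-2/n}$. Integration by parts and H\"older's inequality give
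\[
\iint v^p\Psi\lesssim t'\Big(\iint u^q\Psi\Big)^{1/q},\qquad
\iint u^q\Psi\lesssim t'\Big(\iint v^p\Psi\Big)^{1/p}.
\]
Thus $\iint v^p\Psi\lesssim t'^{\,C}$. It remains to sum over polynomially many such balls.
\end{proof}

The next lemma is linear. Because of the maximum principle, its proof needs only an upper bound on $P^*\Psi$.

\begin{lemma}\label{lem:test}
Let $t_*$ be large, depending only on $b$. For each $C_0\ge1$ there is $C_1>1$ with the following property. Let $1\le\rho\le C_0T^\kappa$, and let $F\ge0$ be bounded and supported in $\{t_*<t\le T,\ r\le\min\{t,\rho\}\}$. Assume that either
\[
\text{\rm(a)}\ \ \rho=T^\kappa,\qquad\text{or}\qquad\text{\rm(b)}\ \ F=0\ \text{ for }t<T/C_0 .
\]
Then
\[
\iint_{[T/C_0,\,C_1T]\times B_{C_1\rho}}E[F]\gtrsim\rho^2\iint(t/T)^\beta F .
\]
\end{lemma}

\begin{proof}
Choose a radial $C^2$ function $\psi$ that equals $1$ on $B_1$, is positive for $r<2$, and equals $(2-r)_+^3$ for $r\ge3/2$. Then $-\Delta\psi\le C\psi$. Let $\eta$ be smooth and nonincreasing, with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. For a large constant $N$, put
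\begin{gather*}
\Psi:=t^\beta g(t)\,\eta(Z)\,\psi\Big(\frac x{N\rho}\Big),\\
g(t):=2+\Big(\frac tT\Big)^{1+\beta}-t^{-\delta},\qquad
Z:=\frac{t^{1+\beta}-\mu\la x\ra^\gamma}{T^{1+\beta}}.
\end{gather*}
Then $\Psi\ge t^\beta$ on $\operatorname{supp}F$, and $\Psi$ is supported in $\{t\le C_1T,\ r\le C_1\rho\}$ for a suitable $C_1$. The function $w=E[F]$ is nonnegative and supported in $\{t>t_*,\ r\le t\}$. Moreover,
\begin{equation}\label{eq:dual}
\iint t^\beta F\le\iint wP^*\Psi,\qquad P^*\Psi=\Psi_{tt}-\Delta\Psi-(b\Psi)_t .
\end{equation}

Consider first $T/C_0\le t\le C_1T$. We have $\rho\lesssim T$, and $|\nabla Z|\lesssim1/\rho$ on $\operatorname{supp}\Psi$. Therefore
\[
P^*\Psi=-\mu ag'\eta\psi-g\eta'\psi\,(t^\beta\Delta Z+\mu aZ_t)+O(T^\beta\rho^{-2}).
\]
Since $\Delta\la x\ra^\gamma\ge\gamma da\ge(1+\beta)a$, the bracket is nonpositive. Also $g'\ge0$ and $\eta'\le0$. Thus $P^*\Psi\le CT^\beta\rho^{-2}$. By \eqref{eq:dual}, this settles case (b).

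In case (a), it remains to show that $P^*\Psi\le0$ on $\operatorname{supp}w\cap\{t\le T\}$. There $\eta=1$. For type (S), $\psi=1$ on this set and $g$ is affine, so $P^*\Psi=-\mu ag'\le0$. For type (E), we use $T^{1+\beta}=\rho^\gamma$ to obtain
\[
P^*\Psi\le\psi\Big(Ct^{\beta-2}+\frac{Ct^\beta}{(N\rho)^2}-\mu a(1+\beta)t^\beta\rho^{-\gamma}-\mu\delta at^{-1-\delta}\Big).
\]
Since $a\gtrsim(N\rho)^{-\alpha}$, the third term absorbs the second for large $N$. Since $at^{-1-\delta}\gtrsim t^{\beta-2+\delta}$ for $r\le t$, the fourth term absorbs the first for large $t_*$.
\end{proof}

\subsection{Lower bounds across scales}

For $R_0\le R\le\rho$, set
\[
c(R,\rho):=\rho^{3-p}\,\min\Big\{1,\frac{R^{1/\theta}}\rho\Big\}^{h_1}R^{3p+\gamma_1}A(R)^{pq}.
\]

\begin{proposition}\label{prop:recursion}
There is $\Lambda>1$ such that
\begin{equation}\label{eq:recursion}
I(\Lambda\rho)\gtrsim\sum_ic(R_i,\rho_i)
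\end{equation}
for every finite family with $R_0\le R_i\le\rho_i\le\rho$ and $R_{i+1}\ge\Lambda R_i$. If $p$ is resonant, then also
\begin{equation}\label{eq:resonant}
I(\rho)\gtrsim\rho^{3-p-h_1}\log\rho\qquad\text{for large }\rho .
\end{equation}
\end{proposition}

\begin{proof}
Fix $R\ge R_0$. Put $T=R^{1/\kappa_1}$, $L=T^{\kappa_2}=R^{1/\theta}$ and $m=R^3A(R)^q$. Let $C_1$ be the constant of Lemma~\ref{lem:test} for $C_0=1$, taken for both dampings, and let $\mathcal Q_R=[T,C_1T]\times B_{C_1R}$. By \eqref{eq:positive} and Lemma~\ref{lem:test}(a),
\[
\iint_{\mathcal Q_R}u\gtrsim R^2T^{-\beta_1}I(R)=TR^3A(R).
\]
H\"older's inequality gives $\iint_{\mathcal Q_R}u^q\gtrsim Tm$. Let $w_R=E_2[u^q\one_{\mathcal Q_R}]$. We claim that, for large $\Lambda$,
\begin{equation}\label{eq:pair}
\iint_{t\le(\Lambda\rho)^{1/\kappa_1},\ r\le\Lambda\rho}t^{\beta_1}w_R^p\gtrsim
\rho^{3-p}\min\{1,L/\rho\}^{h_1}R^{\gamma_1}m^p=c(R,\rho).
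\end{equation}
This implies \eqref{eq:recursion}. Indeed, the cylinders $\mathcal Q_{R_i}$ are disjoint if $\Lambda>C_1$, so that $v^p\ge(\sum_iw_{R_i})^p\ge\sum_iw_{R_i}^p$. We prove \eqref{eq:pair} in three cases.

\smallskip\noindent\emph{(i) $R\le\rho\le2C_1^2L$.}
Lemma~\ref{lem:test}(b) gives $\iint w_R\gtrsim\rho^2Tm$, over a cylinder on which $t\simeq T$ and $r\lesssim\rho$. By H\"older's inequality, the integral of $t^{\beta_1}w_R^p$ over this cylinder is at least $cT^{1+\beta_1}\rho^{3-p}m^p$. This is \eqref{eq:pair}, since $T^{1+\beta_1}=R^{\gamma_1}$.

\smallskip\noindent\emph{(ii) $\rho\ge2C_1^2L$ and $\sigma_2=d_2$.}
For any $L'\ge C_1L$ and $T'=L'^{\,1/\kappa_2}$, Lemma~\ref{lem:test}(a) gives
\begin{equation}\label{eq:mass}
\iint_{[T',C_1T']\times B_{C_1L'}}w_R\gtrsim L'^{\,2}(T/T')^{\beta_2}Tm=T'L'^{\,2}(L/L')^{\gamma_2}m .
\end{equation}
This inequality does not use $\sigma_2=d_2$. Take $L'=\rho$. By H\"older's inequality, the left side of \eqref{eq:pair} is at least
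\[
c\rho^{\theta\gamma_1}\rho^{3-p}(L/\rho)^{p\gamma_2}m^p=c\rho^{3-p}(L/\rho)^{p\gamma_2-\theta\gamma_1}R^{\gamma_1}m^p .
\]
Here $p\gamma_2-\theta\gamma_1=h_1$.

\smallskip\noindent\emph{(iii) $\rho\ge2C_1^2L$, $b_2$ is of type {\rm(S)}, and $\sigma_2=1+\mu/2+1/p$, where $\mu=\mu_2$.}
Now $\mu<2$, $T=L$ and $h_1=p\mu/2-\beta_1$. Let $L\le L'\le\rho/(2C_1)$, and put
\[
\mathcal Z(L'):=\{\rho\le r\le2\rho,\ L'\le t-r\le2C_1L'\}.
\]
Given $0<|y|\le C_1L'$, consider the points $x$ with $\rho\le|x|\le2\rho$ whose angle with $y$ lies in $[\pi/2,2\pi/3]$. They fill a set of volume comparable to $\rho^3$, and they satisfy $0\le|x-y|-|x|\le|y|$. The point of the segment $[y,x]$ at distance $s$ from $y$ has modulus at least $\max\{|y|/2,s-|y|\}$. Hence $\phi\le\frac\mu2\log(\rho/\la y\ra)+C$. By Fubini's theorem,
\[
\iint_{\mathcal Z(L')}K[F]\gtrsim\rho^2\iint(\la y\ra/\rho)^{\mu/2}F(t,y)\dd y\dd t
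\]
for every $F\ge0$ supported in $[L',C_1L']\times B_{C_1L'}$.

If $\mu=0$, take $L'=L$ and $F=u^q\one_{\mathcal Q_R}$. If $\mu>0$, take $L'\ge C_1L$. In this case Lemma~\ref{lem:KS} and \eqref{eq:kpos} give $w_R\ge K[b_2^2w_R/4]$, and we use \eqref{eq:mass} together with $\la y\ra^{\mu/2}b_2(y)^2\gtrsim L'^{\,\mu/2-2}$. In both cases,
\[
\iint_{\mathcal Z(L')}w_R\gtrsim\rho^2(L'/\rho)^{\mu/2}Lm .
\]
We have $|\mathcal Z(L')|\simeq\rho^3L'$, and $t\simeq\rho$ on this set. H\"older's inequality yields
\[
\iint_{\mathcal Z(L')}t^{\beta_1}w_R^p\gtrsim(L'/L)^{1-p+p\mu/2}\,c(R,\rho).
\]
Taking $L'\simeq L$ proves \eqref{eq:pair}.

If $p$ is resonant, then case (iii) applies, $\mu>0$, and $1-p+p\mu/2=0$. Take $R=R_0$ and sum over about $\log\rho$ disjoint sets $\mathcal Z(L')$. This gives \eqref{eq:resonant}.
\end{proof}

\subsection{Subcritical case}

We use the function $D$ of \eqref{eq:D}, now also for $\theta=1$. The bound $I\gtrsim1$, and \eqref{eq:recursion} for the single pair $(R_0,\rho)$, give
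\begin{equation}\label{eq:seed}
A(R)\gtrsim R^{-\lambda(h_0)}.
\end{equation}
For the single pair $(R,R)$, \eqref{eq:recursion} reads $A(\Lambda R)\gtrsim R^{2p+2}A(R)^{pq}$. So $X(R):=R^{\lambda_1}A(R)$ satisfies $X(\Lambda R)\ge cX(R)^{pq}$. If $c^{1/(pq-1)}X(R)\ge2$ for some $R\ge R_0$, then $X(\Lambda^iR)\gtrsim2^{(pq)^i}$, contrary to Lemma~\ref{lem:poly}. Hence
\begin{equation}\label{eq:ceiling}
A(R)\lesssim R^{-\lambda_1}.
\end{equation}

Define $h$ by
\[
\lambda(h)=\limsup_{R\to\infty}\frac{-\log A(R)}{\log R}.
\]
By \eqref{eq:seed}, $h\le h_0$. By \eqref{eq:ceiling}, $\lambda(h)\ge\lambda_1$, that is, $D(h)\ge h$. The pair $(\rho^\theta,\rho)$ gives $I(\Lambda\rho)\gtrsim\rho^{3-p-\theta D(h)-\varepsilon}$ for every $\varepsilon>0$ and all large $\rho$. Hence $h\le\theta D(h)$. By \eqref{eq:QD}, we have proved
\begin{equation}\label{eq:necessary}
h\le h_0,\qquad q\ge Q(h).
\end{equation}

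To use this, observe that
\begin{equation}\label{eq:Qshape}
Q(h)=
\begin{cases}
\dfrac1p+\dfrac{2p+2}{p\lambda(h)}&\text{if }h\le0\text{ or }\theta=1,\\[3mm]
\dfrac1{\theta p}+\dfrac{3p+\gamma_1-(p-\alpha_1)/\theta}{p\lambda(h)}&\text{if }h\ge0 .
\end{cases}
\end{equation}
Suppose, for contradiction, that
\begin{equation}\label{eq:contra}
q\le Q(h_0),\qquad\text{and neither (G2) nor (G3) holds.}
\end{equation}

If $h_0\le0$ or $\theta=1$, then $Q$ is strictly decreasing up to $h_0$. So \eqref{eq:necessary} forces $q=Q(h_0)$.

If $h_0>0$ and $\theta<1$, then $Q(h)\le q<Q(0)$, because (G2) fails. By \eqref{eq:Qshape}, $h>0$, and $Q$ decreases strictly on $[0,\infty)$ to the limit $1/(\theta p)$. Again $q=Q(h_0)$, and in addition
\begin{equation}\label{eq:unstable}
\theta pq>1 .
\end{equation}
Thus only the critical case remains.

\subsection{Critical case}

We continue to assume \eqref{eq:contra}, and we now know that $D(h_0)=\max\{h_0,h_0/\theta\}$. Put
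\[
Y(R):=R^{\lambda(h_0)}A(R)=R^{p-3+h_0}I(R).
\]
Then $Y\gtrsim1$ by \eqref{eq:seed}, and
\begin{equation}\label{eq:cY}
c(R,\rho)=\rho^{3-p}\min\{1,R^{1/\theta}/\rho\}^{h_1}R^{-D(h_0)}Y(R)^{pq}.
\end{equation}

We first show that $Y(\rho)\to\infty$. Take $R_i=\Lambda^iR_0$ in \eqref{eq:recursion}.
\begin{itemize}
\item Suppose $h_0=3-p$, so that $Y=I$. Choose $\rho_i=R_i$ if $h_0\le0$, and $\rho_i=R_i^{1/\theta}$ if $h_0>0$. By \eqref{eq:cY}, $c(R_i,\rho_i)\gtrsim1$ for every $i$. Hence $Y\to\infty$.
\item Suppose $h_0=h_1<3-p$. If $p$ is resonant, use \eqref{eq:resonant}. Otherwise, since (G3) fails, we have $h_1\ge0$ or $\theta=1$. Thus $D(h_0)=h_1/\theta$. By \eqref{eq:cY}, $c(R_i,\rho)\gtrsim\rho^{3-p-h_1}$ whenever $R_i\le\rho^\theta$. Hence $Y(\Lambda\rho)\gtrsim\log\rho$.
\end{itemize}

If $h_0\le0$ or $\theta=1$, then $D(h_0)=h_0$, which means $\lambda(h_0)=\lambda_1$. So $Y\to\infty$ contradicts \eqref{eq:ceiling}. For $b_1=1$, $b_2=0$ and $p<3$, this is the logarithmic mechanism found in \cite{GK2}.

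If $h_0>0$ and $\theta<1$, we iterate across scales. An argument of this kind appears in \cite{Phan} for constant damping in two dimensions. The pair $(R,R^{1/\theta})$ in \eqref{eq:recursion} gives
\[
Y(\Lambda R^{1/\theta})\ge cY(R)^{pq}.
\]
Since $Y\to\infty$, we may choose $S_0\ge R_0$ with $c^{1/(pq-1)}Y(S_0)\ge2$. Put $S_{i+1}=\Lambda S_i^{1/\theta}$. Then
\[
Y(S_i)\gtrsim2^{(pq)^i},\qquad\log S_i\lesssim\theta^{-i}.
\]
By \eqref{eq:unstable}, $\log Y(S_i)/\log S_i\to\infty$. This contradicts Lemma~\ref{lem:poly}.

\begin{proof}[End of the proof of Theorem~\ref{thm:blowup}]
We have shown that \eqref{eq:contra} is impossible. For $\theta<1$, this means that (G1), (G2) or (G3) holds.

For $\theta=1$, it means that $q>Q(h_0)$. Equivalently,
\[
\lambda_1<\lambda(h_0)=\min\{d_1,\ p\sigma_2-2\}.
\]
By \eqref{eq:lambda12}, $\lambda_2<\sigma_2$. Since $\kappa_1=\kappa_2$, we may exchange the two equations and obtain $\lambda_1<\sigma_1$ as well. This is (G0).

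Thus $T_m=\infty$ implies (G) in every case.
\end{proof}

\appendix
\section{Proof of local well-posedness}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
We follow \cite[Appendix~A]{GK2}. On a compact subinterval of $[1,\infty)$, the function $b$ and its derivatives are bounded. The energy inequality therefore gives, for $j=0,1$ and in either time direction,
\[
\|(w,w_t)(t)\|_{H^{j+1}\times H^j}\le C\|(w,w_t)(t')\|_{H^{j+1}\times H^j}+C\Big|\int_{t'}^t\|Pw(s)\|_{H^j}\dd s\Big| .
\]
We have $H^2\subset L^\infty$ and $\||v|^p\|_{H^1}\lesssim\|v\|_{L^\infty}^{p-1}\|v\|_{H^1}$. The map $v\mapsto|v|^p$ is Lipschitz in $L^2$ on bounded subsets of $L^\infty$. The same holds for $|u|^q$.

On a short interval, the Duhamel map thus preserves a ball of $(L^\infty_tH^2)^2$. It is a contraction for the $L^\infty_tL^2$ metric, in which this ball is complete. This gives existence and uniqueness. The stated regularity and finite propagation speed follow from the linear theory.

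By the same inequalities and Gronwall's lemma, the $H^2\times H^1$ norm stays bounded on bounded intervals as long as the $L^\infty$ norm does. This proves the blow-up alternative. Together with a continuity argument, it also shows that data of small norm $\mathcal N_0$ give a solution of norm $O(\mathcal N_0)$ on any prescribed compact interval, forward or backward in time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Sufficiency is Theorem~\ref{thm:global}. Suppose that (G) fails, and fix $t'>\max\{t_0,t_*\}$. At time $t'$, prescribe $\varepsilon$ times fixed data of the kind in Theorem~\ref{thm:blowup}. For small $\varepsilon>0$, the solution extends backward to $t_0$. Its data at $t_0$ have norm $O(\varepsilon)$ and are supported in $B_{2t'}$. By Theorem~\ref{thm:blowup}, this solution blows up in finite time.
\end{proof}

\end{document}
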